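# When is an extreme event local? The phase transition for concurrence cells of Brown–Resnick fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** The concurrence cell of a max-stable field is the set of sites whose maximum is caused by the same event as the maximum at the origin. We give a necessary and sufficient condition for this cell to be bounded, for every isotropic Brown–Resnick field in dimension $d\ge2$ and for every monotone variogram in any dimension. For arbitrary variograms we prove a zero–one law, and we show that bounded cells force the concurrence probability to be square integrable. The exponent 2 is optimal. The proof also gives the optimal lower bound for the phase transition of nonsingular Gaussian actions. Finally, we disprove the conjecture of Dombry and Kabluchko that strong $\beta$-mixing implies bounded cells.

## 1. Introduction

Let $W$ be a continuous centred Gaussian field on $\mathbb R^d$ with stationary increments, $W(0)=0$ and semivariogram $\gamma(t)=\frac12\mathbb EW(t)^2$. Put $Y=e^{W-\gamma}$. The Brown–Resnick field [7] is the stationary max-stable field
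$$\eta=\max_i\zeta_iY_i ,$$
where $(\zeta_i)$ is a Poisson process of intensity $\zeta^{-2}d\zeta$ and the $Y_i$ are independent copies of $Y$. The functions $\zeta_iY_i$ are called storms.

The *concurrence cell* $\mathcal C$ is the set of sites at which $\eta$ is attained by the storm that attains it at $0$. Dombry, Ribatet and Stoev [5] proposed to measure the extent of extreme events by the concurrence probability $p(t)=\mathbb P(t\in\mathcal C)$ and by its integral $\int p=\mathbb E\operatorname{Vol}(\mathcal C)$. By [13, Prop. 5.1],
$$p(t)\asymp \mathbb E\min(1,Y(t))\asymp \frac{e^{-\gamma(t)/4}}{1+\sqrt{\gamma(t)}}. \tag{1}$$
We ask when a single event affects only a bounded region.

### Previous results

Dombry and Kabluchko [3, §3; 4, §3.3] proved the following, on both $\mathbb R^d$ and $\mathbb Z^d$.

**Fact.** The events $\{Y(t)\to0\text{ as }|t|\to\infty\}$ and $\{\int Y<\infty\}$ agree almost surely. Their probability is $\mathbb P(\mathcal C\text{ is bounded})$. It equals 1 if and only if $\eta$ has a mixed moving maximum representation.

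Call $\gamma$ *dissipative* if this probability is 1, and *conservative* if it is 0. The same probability decides whether the generalized Pickands constant is positive [2]. To my knowledge, the best general results in terms of $\gamma$ were these.

* The semivariogram is dissipative if $p\in L^1$, and in particular if $\liminf\gamma(t)/\log|t|>4d$. See Kabluchko, Schlather and de Haan [7] for the logarithmic condition when $d=1$, and [4] in general.
* If $\gamma$ is dissipative, then $p\in L^q$ for all $q>4$. This follows from Arano, Isono and Marrakchi [1, Thm B].
* Wang and Stoev [14] left open whether the probability in the Fact can lie strictly between 0 and 1. When $W$ has mixing increments, a dichotomy follows from [1, Thm D].

For $\gamma(t)\sim\kappa\log|t|$, these results leave the range $d\le\kappa\le4d$ undecided.

### New results

**Theorem 1 (arbitrary variograms).**

(a) Every $\gamma$ is either dissipative or conservative.

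(b) If $\gamma$ is dissipative, then
$$\frac{v/2-\log\operatorname{Vol}\{\gamma\le v\}}{\sqrt v}\longrightarrow+\infty\qquad(v\to\infty).$$
Consequently
$$p\in L^1\ \Longrightarrow\ \mathcal C\text{ is a.s. bounded}\ \Longrightarrow\ p\in L^2 .$$

(c) In every dimension, both exponents 1 and 2 are optimal.

Let $r(v)=\sup\{|t|:\gamma(t)\le v\}$, and let $B$ be a standard one-dimensional Brownian motion. Consider the condition
$$\text{almost surely,}\quad B(v)<\frac v2-d\log r(v)\quad\text{for all large }v. \tag{T}$$
It fails if some $r(v)$ is infinite. Call $\gamma$ *quasi-monotone* if, for some $\lambda\ge1$, we have $\gamma(s)\le\gamma(t)$ whenever $\lambda|s|\le|t|$. Every nondecreasing function of a norm is quasi-monotone.

**Theorem 2 (exact criterion).**

(a) For every $\gamma$, condition (T) implies that $\gamma$ is dissipative.

(b) Suppose that $\gamma$ is isotropic and $d\ge2$, or that $\gamma$ is quasi-monotone. Then $\gamma$ is dissipative if and only if (T) holds.

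If $\psi(v)=(v/2-d\log r(v))/\sqrt v$ is eventually positive and nondecreasing, Kolmogorov's test turns (T) into
$$\int^\infty\psi(v)e^{-\psi(v)^2/2}\,\frac{dv}v<\infty .$$
For any field with $\gamma(t)=\kappa\log|t|+O(1)$ at infinity, (1) and Theorems 1 and 2(a) give the full phase diagram.

| Range | Cell $\mathcal C$ | Mean volume |
|---|---|---|
| $\kappa\le2d$ | a.s. unbounded | infinite |
| $2d<\kappa\le4d$ | a.s. bounded | infinite |
| $\kappa>4d$ | a.s. bounded | finite |

Theorem 2(b) also resolves the critical window. Under its hypothesis, if
$$\gamma(t)=2d\log|t|+(a+o(1))\sqrt{\log|t|\,\log\log\log|t|},$$
then the law of the iterated logarithm shows that cells are bounded for $a>4\sqrt d$ and unbounded for $a<4\sqrt d$.

For a compact set $S$, let $\beta_R(S)$ be the total variation distance between the joint law of $\eta|_S$ and $\eta|_{\{t:\operatorname{dist}(t,S)\ge R\}}$ and the product of their laws. The field is *strongly $\beta$-mixing* if $\beta_R(S)\to0$ as $R\to\infty$, for every compact $S$. Dombry and Kabluchko proved that a stationary max-stable field with bounded cells is strongly $\beta$-mixing, and conjectured the converse [4, §3.1].

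**Theorem 3 (the conjecture is false).** For every $d\ge1$ and $\kappa>0$ there is a continuous, isotropic, strongly $\beta$-mixing Brown–Resnick field with $\gamma(t)=\kappa\log|t|+O(1)$ at infinity. For $\kappa\le2d$ its cell is a.s. unbounded, and so is the cell of its restriction to $\mathbb Z^d$.

Theorem 1(b) comes from an inequality that holds on any countable group.

**Theorem 4.** Let $G$ be a countable group with identity $e$. Let $W$ be a centred Gaussian process on $G$ with $W(e)=0$ and $\mathbb E(W(g)-W(h))^2=2\gamma(g^{-1}h)$. Put $Z=\sum_g\exp(W(g)-\gamma(g))$. Then
$$\mathbb E\log Z\ \ge\ \log\sum_g \exp(-\gamma(g)/2). \tag{2}$$
If $Z<\infty$ a.s., then $\big(v/2-\log\#\{\gamma\le v\}\big)/\sqrt v\to+\infty$.

To state a consequence, consider an affine isometric action of $G$ on a Hilbert space, with cocycle $(c_g)$ and Poincaré exponent
$$\delta=\limsup_{s\to\infty}s^{-1}\log\#\{g:\|c_g\|^2\le s\}.$$
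The nonsingular Gaussian action with cocycle $tc$ is conservative for $t<t_{\rm diss}$ and dissipative for $t>t_{\rm diss}$. It was known that $\sqrt{2\delta}\le t_{\rm diss}\le2\sqrt{2\delta}$ and that the upper bound is attained [1, 12].

**Corollary 5.** For every countable group, $t_{\rm diss}\ge2\sqrt\delta$. Equality occurs, with $0<\delta<\infty$, for an action of $\mathbb Z$.

*Proof.* The Radon–Nikodym derivatives of the action are the terms of $Z$, with $\gamma(g)=t^2\|c_g\|^2/2$. Dissipativity makes their sum finite, so Theorem 4 gives $\delta\le t^2/4$. For $G=\mathbb Z$ and $\|c_k\|^2=2\log|k|+O(1)$ we have $\delta=1/2$. The table above and Lemma 6 below give $t_{\rm diss}=\sqrt2$. ∎

I do not obtain an exact test for all variograms. Section 5 shows that Theorem 2(b) fails without some hypothesis on $\gamma$.

Throughout, $c$ and $C$ denote positive constants that may depend on the field and may change from line to line.

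## 2. The zero–one law and a comparison principle

Let $\mathcal H$ be the closed linear span of $W$ in $L^2$. For $h\in\mathcal H$, weighting $\mathbb P$ by $e^{h-\mathbb Eh^2/2}$ adds the function $f_h(t)=\mathbb E[hW(t)]$ to $W$. For $h=W(a)$, this turns $Y$ into a copy of $Y(\cdot-a)/Y(-a)$. Hence
$$\mathbb EF(Y(\cdot+a))=\mathbb EF(Y) \tag{3}$$
for every nonnegative measurable $F$ that is homogeneous of degree one.

**Proof of Theorem 1(a).** Let $\mathcal D=\{Y\to0\}$, and let $\mathcal H_0$ be the linear space of those $h$ for which $f_h$ is bounded. For $h=W(a+b)-W(a)-W(b)$, expanding the covariances gives
$$f_h(t)=\gamma(a+b)-\gamma(a)-\gamma(b)-\mathbb E\big[(W(t)-W(t-a))W(b)\big].$$
This is bounded in $t$, by Cauchy–Schwarz. Thus $a\mapsto W(a)$ is additive, hence $\mathbb Q$-linear, modulo $\mathcal H_0$. Every rational linear combination $h$ of values of $W$ therefore has the form $W(a)+h_0$ with $h_0\in\mathcal H_0$.

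The event $\mathcal D$ is unchanged if we translate $Y$ or add a bounded function to $\log Y$. So for these $h$,
$$\mathbb E\big[1_{\mathcal D}\,e^{h-\mathbb Eh^2/2}\big]=\mathbb P(\mathcal D).$$
By density this holds for all $h\in\mathcal H$. The exponentials $e^h$ are total in $L^2(\sigma(W))$, so $1_{\mathcal D}$ is a.s. constant. ∎

The next two lemmas combine the zero–one law with standard arguments; compare [2, 3]. Put $Z=\sum_{k\in\mathbb Z^d}Y(k)$, $Q_n=\{1,\dots,n\}^d$ and $\theta_n=\mathbb E\max_{Q_n}Y$.

**Lemma 6.** The following are equivalent:

1. $\gamma$ is dissipative;
2. $Z<\infty$ a.s.;
3. $Y\to0$ along $\mathbb Z^d$ with positive probability;
4. $\lim n^{-d}\theta_n>0$.

*Proof.* If $\gamma(k)=0$ for some nonzero $k\in\mathbb Z^d$, then $Y$ is $k$-periodic and all four statements fail. Otherwise $Y$ a.s. has no ties on $\mathbb Z^d$. Let $A_k$ be the event that $k$ maximizes $Y$ over $\mathbb Z^d$. By (3),
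$$n^{-d}\theta_n=n^{-d}\sum_{k\in Q_n}\mathbb P(0\text{ maximizes }Y\text{ on }Q_n-k)\longrightarrow\mathbb P(A_0).$$

The Fact on $\mathbb Z^d$ gives 1⇒2, and 2⇒3 is trivial. Under 3, some $A_k$ has positive probability. Then $\mathbb P(A_0)=\mathbb E[Y(k)1_{A_k}]>0$, which is 4. Finally, (3) gives
$$\mathbb E\Big[1_{A_0}\sum_k\sup_{k+[0,1]^d}Y\Big]=\sum_k\mathbb E\Big[1_{A_{-k}}\sup_{[0,1]^d}Y\Big]\le\mathbb E\sup_{[0,1]^d}Y<\infty .$$
So 4 implies $\mathbb P(\mathcal D)>0$, and Theorem 1(a) gives 1. ∎

We recall Kahane's interpolation formula [8]. Let $U^\tau$ be a centred Gaussian vector with covariance $\Sigma+\tau\Sigma'$, and let $y_i=\exp(U^\tau_i-\frac12\operatorname{Var}U_i^\tau)$. For smooth $F$ of moderate growth,
$$\frac d{d\tau}\mathbb EF(y)=\frac12\sum_{i,j}\Sigma'_{ij}\,\mathbb E\big[y_iy_j\,\partial_{ij}F(y)\big]. \tag{4}$$

**Lemma 7.** If $\gamma_1\le\gamma_2$ on $\mathbb Z^d$ and $\gamma_1$ is dissipative, then so is $\gamma_2$.

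*Proof.* Apply (4) on $Q_n$ with $F(y)=\|y\|_q$ and $\Sigma'_{ij}=g(i)+g(j)-g(i-j)$, where $g=\gamma_2-\gamma_1$. Homogeneity gives $\sum_jy_j\partial_{ij}F=0$, so only the term $-g(i-j)$ contributes. Since $\partial_{ij}F\le0$ for $i\ne j$, the derivative is nonnegative. Letting $q\to\infty$ shows that $\theta_n$ is at least as large for $\gamma_2$ as for $\gamma_1$. Now apply Lemma 6. ∎

## 3. The universal obstruction

The idea is to hide a random point of $G$ in a Gaussian channel. If $Z$ is small, the point can be decoded. But the innovation process of the decoder is itself a Brownian motion, and decoding makes it strongly correlated with the hidden point. This forces $Z$ to be large.

**Proof of Theorem 4.** For $T\subset G$, write $Z_T$ for the sum defining $Z$ restricted to $T$. Fix a finite set $S\ni e$, a probability $\mu$ on $S$, and $\varepsilon\in[0,\frac12]$. Realize $W(g)=\langle x_g,N\rangle$ for $g\in S$, where $N$ is a standard Gaussian vector in a Euclidean space and $|x_g|^2=2\gamma(g)$. Put
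$$f(\omega)=\log\sum_{g\in S}\exp(\langle x_g,\omega\rangle-\gamma(g))\ \ge0 .$$

Let $\xi\sim\mu$ and $x=x_\xi$. We observe $O_s=sx+B_s$ for $0\le s\le1$, where $B$ is here an independent Brownian motion in the same space. Let $m_s=\mathbb E[x\mid O_u,\ u\le s]$. Let $\pi$ be the conditional law of $\xi$ given the whole path $O$, and let $h=\mathbb EH(\pi)$, where $H$ is Shannon entropy. We use two classical results.

* The innovation process $\tilde B_s=O_s-\int_0^sm_u\,du$ is a Brownian motion in the filtration of $O$ [9, Ch. 7].
* Duncan's formula [6] states that $H(\mu)-h=\frac12\int_0^1\mathbb E|x-m_s|^2ds$.

*Step 1: a lower bound for $f$.* Define the $O$-measurable vector
$$\omega=\tilde B_1+\varepsilon\int_0^1m_s\,ds .$$
Since $\mathbb E\langle x,m_s\rangle=\mathbb E|m_s|^2=\mathbb E|x|^2-\mathbb E|x-m_s|^2$, we have
$$\mathbb E\langle x,\omega\rangle=\mathbb E|x|^2-(1-\varepsilon)\int_0^1\mathbb E|m_s|^2ds=2\varepsilon\,\mathbb E\gamma(\xi)+2(1-\varepsilon)(H(\mu)-h).$$
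Jensen's inequality gives $f(\omega)\ge\sum_g\pi(g)(\langle x_g,\omega\rangle-\gamma(g))+H(\pi)$. Taking expectations,
$$\mathbb Ef(\omega)+(1-2\varepsilon)h\ \ge\ 2(1-\varepsilon)H(\mu)-(1-2\varepsilon)\mathbb E\gamma(\xi). \tag{5}$$

*Step 2: an upper bound for $h$.* Let $\pi_0$ be the probability on $S$ proportional to $\exp(\langle x_g,O_1\rangle-\gamma(g))$. Entropy is at most cross-entropy, so
$$h\le-\mathbb E\log\pi_0(\xi)=\mathbb E\log\sum_{g\in S}\exp\big(\langle x_g-x,B_1\rangle-\tfrac12|x_g-x|^2\big).$$
Given $\xi$, the last sum has the law of $Z_{\xi^{-1}S}$. Hence
$$h\le\max_{g\in S}\mathbb E\log Z_{g^{-1}S}. \tag{6}$$

Take $\varepsilon=0$. Then $\omega$ is standard Gaussian, and (5) and (6) give $\mathbb E\log Z\ge H(\mu)-\frac12\mathbb E\gamma(\xi)$. Choosing $\mu\propto \exp(-\gamma/2)$ and letting $S\uparrow G$ proves (2).

*Step 3: almost sure finiteness.* Assume $Z<\infty$ a.s., and put
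$$\Xi(v)=\sup\{\|\log Z_T\|_2:\ T\text{ finite},\ e\in T\subset\{\gamma\le v\}\}.$$
For such $T$, the variable $\log Z_T$ lies in $[0,\log Z]$, so its median is bounded uniformly. It is also a $\sqrt{2v}$-Lipschitz function of a standard Gaussian vector. Gaussian concentration gives $\|\log Z_T\|_4\le C\sqrt v$ for $v\ge1$. Thus for every $M>0$,
$$\Xi(v)\le M+C\sqrt v\ \mathbb P(\log Z>M)^{1/4},$$
and so $\Xi(v)=o(\sqrt v)$.

Fix $a>0$ and let $v\ge4a^2$. Take $S\subset\{\gamma\le v\}$, $\mu$ uniform and $\varepsilon=a/\sqrt v$. Since $g^{-1}S\subset\{\gamma\le4v\}$ for $g\in S$, inequality (6) gives $h\le\Xi(4v)$.

By Girsanov's theorem, $\omega$ is standard Gaussian under the density
$$J=\exp\Big(-\varepsilon\int_0^1 \langle m_s,d\tilde B_s\rangle-\frac{\varepsilon^2}2\int_0^1|m_s|^2ds\Big).$$
As $|m_s|^2\le2v$, we have $\mathbb EJ^{-1}\le \exp(2a^2)$. Cauchy–Schwarz then gives
$$\mathbb Ef(\omega)\le\big(\mathbb E[Jf(\omega)^2]\big)^{1/2}\big(\mathbb EJ^{-1}\big)^{1/2}\le \exp(a^2)\,\Xi(v).$$
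Insert both bounds in (5) and use $1-2\varepsilon\le(1-\varepsilon)^2$. Uniformly in $S$,
$$\log|S|\le\frac{(1-\varepsilon)v}2+o(\sqrt v)=\frac v2-\frac a2\sqrt v+o(\sqrt v).$$
Since $a$ is arbitrary, the theorem follows. ∎

**Proof of Theorem 1(b).** The function $\sqrt\gamma$ is continuous and subadditive, so
$$\operatorname{Vol}\{\gamma\le v\}\le\#\{k\in\mathbb Z^d:\gamma(k)\le(\sqrt v+C)^2\}.$$
The volume bound now follows from Lemma 6 and Theorem 4. Summing over the shells $\{n-1\le\gamma<n\}$ gives $\int e^{-\gamma/2}<\infty$, so $p\in L^2$ by (1).

For completeness, suppose $p\in L^1$. By (1) and Fubini, $\sum_k\mathbb E\min(1,Y(k+u))<\infty$ for some $u$. Then $Y(k+u)\to0$ a.s., and $\gamma$ is dissipative by (3) and Lemma 6. ∎

## 4. The exact criterion

### 4.1 Random walks and layered fields

Let $S_n$ be a random walk with standard Gaussian steps. For a real sequence $(L_n)$, put
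$$X_n=S_n-n/2+L_n .$$

**Lemma 8.** The quantity $\limsup X_n/n^{1/3}$ is either a.s. $-\infty$ or a.s. $+\infty$.

*Proof.* It is a.s. constant by Kolmogorov's zero–one law. The sequence $n^{1/3}$ has square-summable increments, so $(S_n+n^{1/3})$ and $(S_n)$ have equivalent laws. The constant is therefore unchanged by adding 1. ∎

Call $(L_n)$ *transient* in the first case and *recurrent* in the second. Almost surely, Brownian motion oscillates by $O(\sqrt{\log n})$ on $[n,n+1]$. So the type is unchanged by a fixed shift of the index, as well as by adding $O(\log n)$ to $L_n$. If $r$ is finite, the same oscillation bound and the monotonicity of $r$ show that (T) holds if and only if $(d\log r(n))$ is transient.

We shall use fields of the form $W=\sum_{j\ge1}(\xi_j-\xi_j(0))$, where the $\xi_j$ are independent centred stationary Gaussian fields with covariances $k_j$ and $k_j(0)=1$. Put
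$$V_n=\sum_{j\le n}\xi_j,\qquad \Gamma_n=\sum_{j\le n}k_j,\qquad S_n=-V_n(0),\qquad \gamma_{>n}=\sum_{j>n}(1-k_j),$$
and $Y_{>n}=\exp\big(\sum_{j>n}(\xi_j-\xi_j(0))-\gamma_{>n}\big)$. Then $S_n$ is a standard Gaussian walk, and for every $n$,
$$Y(t)=e^{S_n-n/2}\cdot e^{V_n(t)-n/2+\Gamma_n(t)}\cdot Y_{>n}(t). \tag{7}$$
The product of the last two factors has mean $e^{\Gamma_n(t)}$.

Fix a smooth, radial, nonnegative, positive definite function $K$ that is supported in the unit ball and has $K(0)=1$. Then $1-K(t)\le\min(1,C|t|^2)$.

### 4.2 Proof of Theorem 2(a)

Assume (T). Then $r$ is finite, so $\gamma(t)\to\infty$. The zero set of $\gamma$ is a bounded subgroup and is therefore trivial. Hence $\gamma\ge\gamma_0$ on $\mathbb Z^d\setminus\{0\}$ for some $\gamma_0\in(0,1]$.

Let $\ell_j=Aj\,r(j+1)$, $k_j=K(\cdot/\ell_j)$ and $\gamma^-=\sum_j(1-k_j)$. At most $(\gamma(t)-1)_+$ indices satisfy $j+1<\gamma(t)$. For the other indices $|t|\le r(j+1)$, so together they contribute at most $C/A^2$ to $\gamma^-(t)$. For large $A$ we get
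$$\gamma^-\le(\gamma-1)_++\gamma_0\le\gamma\quad\text{on }\mathbb Z^d\setminus\{0\}.$$
Since $\gamma^-(t)\le C|t|^2$, it is the semivariogram of a continuous field. By Lemma 7 it suffices to show that $\gamma^-$ is dissipative.

On the annulus $\ell_n\le|t|<\ell_{n+1}$ we have $\Gamma_n(t)=0$. By (7), the sum of the corresponding $Y$ over the lattice points of this annulus is $e^{S_n-n/2}R_n$, where $\mathbb ER_n\le C\ell_{n+1}^d$. By Borel–Cantelli, $R_n\le n^2\ell_{n+1}^d$ for all large $n$. The sequence $\log(n^2\ell_{n+1}^d)$ is transient, so the annulus sums are eventually at most $\exp(-n^{1/3})$. Lemma 6 completes the proof. ∎

### 4.3 Proof of Theorem 2(b)

Assume that (T) fails. We show that $\gamma$ is conservative.

**Reduction to radial mixtures.** Define $\Omega$ by $\Omega(|t|)=\mathbb E\cos\langle\Theta,t\rangle$. Here $\Theta$ is uniform on the unit sphere if $d\ge2$, and uniform on $[1,2]$ if $d=1$. For $x>0$,
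$$c\min(1,x^2)\le1-\Omega(x)\le2x^2,\qquad|\Omega(x)|\le Cx^{-1/2}.$$
Call $\gamma$ a *radial mixture* if
$$\gamma(t)=q|t|^2+\int_{(0,\infty)}(1-\Omega(u|t|))\,F(du),\qquad q\ge0,\quad\int\min(1,u^2)F(du)<\infty .$$
By the Lévy–Khintchine formula, every isotropic $\gamma$ in dimension $d\ge2$ has this form.

If $\gamma$ is quasi-monotone, put $\gamma^+(t)=\mathbb E\gamma(\lambda Ut)$. Here $U$ is a uniform rotation if $d\ge2$, and uniform on $[1,2]$ if $d=1$. Then $\gamma^+$ is a radial mixture, and
$$\gamma(t)\le\gamma^+(t)\le\gamma(2\lambda^2t).$$
Its field is continuous, since Gaussian sample continuity is inherited under domination of increment variances [11]. Condition (T) also fails for $\gamma^+$, and by Lemma 7 it suffices to treat $\gamma^+$.

So let $\gamma$ be a radial mixture. We have $q=0$, since otherwise (T) would hold. If $F$ is finite, then $\gamma$ is bounded, and it is conservative by Theorem 1. Assume that $F$ is infinite.

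**Layers.** Write $F$ as the image of Lebesgue measure on $(0,\infty)$ under a positive nonincreasing function $u$. For $j,n\ge1$, set
$$k_j(t)=\int_{j-1}^j\Omega(u(w)|t|)\,dw,\quad \ell_n=\frac1{u(n)},\quad\rho_n^{-2}=\int_n^\infty u(w)^2dw,\quad L_n=d\log\rho_n .$$
Then $\gamma=\sum_j(1-k_j)$, so (7) applies. The sequences $\ell_n$ and $\rho_n$ are nondecreasing, and for some constant $C_0$,
$$|\Gamma_n(t)|\le C_0\ \text{ if }|t|\ge n^2\ell_n,\qquad \gamma_{>n}(t)\le2\ \text{ if }|t|\le\rho_n. \tag{8}$$
Also $\rho_j^{-2}\le(n-j)\ell_j^{-2}+\rho_n^{-2}$, which gives
$$\min(\ell_j,\rho_n)\le\sqrt n\,\rho_j\qquad(1\le j\le n). \tag{9}$$

We check that $(L_n)$ is recurrent. Let $n$ be large and $|t|\ge n^3\rho_n$. If $|t|\ge n^2\ell_n$, then $\gamma(t)\ge n-C_0$ by (8). Otherwise $u(w)|t|\le n^2$ for $w>n$, and so
$$\gamma(t)\ge c\,n^{-4}|t|^2\rho_n^{-2}\ge cn^2\ge n .$$
Thus $r(n-C_0-1)\le n^3\rho_n$. In particular $r$ is finite, and the failure of (T) makes $(L_n)$ recurrent.

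**Step 1: good scales.** Call $n$ a *record* if $X_n\ge X_j$ for all $1\le j\le n$. Define the deterministic set
$$\mathcal N=\{n:\mathbb P(n\text{ is a record})\ge n^{-2}\}.$$
If $X_{n'}\ge (n')^{1/3}$, the maximizer $n$ of $X$ on $\{1,\dots,n'\}$ is a record with $X_n\ge (n')^{1/3}\ge n^{1/3}$. By recurrence there are a.s. infinitely many such records. By Borel–Cantelli, only finitely many records lie outside $\mathcal N$. Hence
$$X_n\ge n^{1/3}\quad\text{for infinitely many }n\in\mathcal N,\ \text{a.s.} \tag{10}$$

Fix a large $n\in\mathcal N$, and put $\Delta=\lceil\log^2n\rceil$ and $m=n-4\Delta$. We shall prove
$$\mathbb P\big(Z<e^{X_n-12\Delta}\big)\le Ce^{-c\Delta}. \tag{11}$$
These bounds are summable in $n$. With (10) they give $Z=\infty$ a.s., and the theorem then follows from Lemma 6 and Theorem 1(a).

Since $\mathbb P(S_n-S_m>\Delta)\le e^{-\Delta/8}$ and $n\in\mathcal N$, the event
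$$\mathcal E=\{X_j\le S_m-m/2+L_n-\Delta\ \text{ for all }1\le j\le m\}$$
has probability at least $1/(2n^2)$. Taking $j=m$ shows that $L_m\le L_n-\Delta$. Hence $\sqrt n\rho_m<\rho_n$, and (9) gives
$$\ell_j\le\sqrt n\,\rho_j\le\sqrt n\,\rho_ne^{-\Delta/d}\qquad(j\le m). \tag{12}$$
Let $b=\lfloor\rho_ne^{-\Delta/(2d)}\rfloor$ and $Q=\{1,\dots,b\}^d$. Since $\rho_n\ge\rho_1e^{\Delta/d}$, the side $b$ is large. Moreover $b\ge n^2\ell_m$ and $|Q|\asymp e^{L_n-\Delta/2}$.

**Step 2: one cube.** Put $M(Q)=|Q|^{-1}\sum_{t\in Q}e^{V_m(t)-m/2}$. We claim that
$$\mathbb Ee^{-M(Q)}\le1-cn^{-4}. \tag{13}$$
We use size-biasing, as in the spine method of [10]. For $s\in Q$, weight $\mathbb P$ by $e^{V_m(s)-m/2}$. By stationarity, $M(Q)$ then has the law of
$$M_s=|Q|^{-1}\sum_{t\in Q-s}e^{V_m(t)-m/2+\Gamma_m(t)} .$$
Comparing (7) at levels $j\le m$ and $m$, each summand can be written as
$$e^{(S_j-j/2)-(S_m-m/2)}R_j(t),\qquad R_j(t)\ge0,\quad\mathbb ER_j(t)=e^{\Gamma_j(t)} .$$
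Choose $j=j(t)$ to be the least $j\ge1$ with $|t|<n^2\ell_j$, or $m$ if there is no such $j\le m$. Then:

* By (8), $\Gamma_j(t)\le\Gamma_{j-1}(t)+1\le C_0+1$.
* If $j=m$, the prefactor is 1.
* If $j<m$, the prefactor is at most $e^{L_n-\Delta-L_j}$ on $\mathcal E$. By (12), at most $Cn^{3d}e^{L_j}$ lattice points have $j(t)=j$.

Therefore
$$\mathbb E[M_s1_{\mathcal E}]\le C+Cn^{3d+1}e^{L_n-\Delta}/|Q|\le C_1$$
for a constant $C_1\ge1$. Markov's inequality gives $\mathbb P(M_s\le4C_1n^2)\ge1/(4n^2)$. Averaging over $s\in Q$,
$$\mathbb E\big[M(Q);\,M(Q)\le4C_1n^2\big]\ge1/(4n^2).$$
This implies (13), because $1-e^{-x}\ge x/(2A)$ for $0\le x\le A$ and $A\ge1$.

**Step 3: many cubes.** The ball $\{|t|\le\rho_n\}$ contains $N\ge ce^{\Delta/2}$ lattice translates $Q^1,\dots,Q^N$ of $Q$ that are at distance at least $b$ from each other and from $0$. By (8), covariances of $V_m$ between different cubes are at most $C_0$.

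Form a second field by taking independent copies of $V_m$ on the cubes and adding one common independent variable $g\sim N(0,C_0)$. Its covariance dominates that of $V_m$ entrywise. Apply (4) to the function $\exp(-e^\Delta\sum_iM(Q^i))$, whose second derivatives are nonnegative. With (13) this gives
$$\mathbb E\exp\Big(-e^\Delta\sum_iM(Q^i)\Big)\le\mathbb P(g-C_0/2<-\Delta)+(1-cn^{-4})^N\le Ce^{-c\Delta}.$$
Thus $\sum_iM(Q^i)\ge e^{-\Delta}$, except with probability $Ce^{-c\Delta}$.

**Step 4: the remaining layers.** On $T=\bigcup_iQ^i$, (8) gives $\Gamma_m\ge-C_0$ and $\gamma_{>m}\le8\Delta+2\le9\Delta$. Let $\pi$ be the probability on $T$ proportional to $e^{V_m}$. By (7) and Jensen's inequality,
$$Z\ge e^{S_m-m/2-C_0}\,|Q|\,\Big(\sum_iM(Q^i)\Big)\exp\Big(\sum_{t\in T}\pi(t)\log Y_{>m}(t)\Big).$$
Given $V_m$, the last exponent is Gaussian with mean at least $-9\Delta$ and variance at most $18\Delta$. Except with probability $Ce^{-c\Delta}$, it exceeds $-10\Delta$ and we also have $S_m-m/2\ge S_n-n/2$. Together with Step 3 and $|Q|\ge ce^{L_n-\Delta/2}$, this proves (11). ∎

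## 5. Optimality of the exponents

**Proof of Theorem 1(c).** Fields with $\gamma=\kappa\log|t|+O(1)$ exist for every $\kappa>0$; see Section 6. Given $0<q<2$, choose $2d<\kappa<4d/q$. The cell is then bounded and $p\notin L^q$. So the exponent 2 is optimal.

For the exponent 1, let $\|x\|$ be the distance from $x$ to $\mathbb Z$. This is a semivariogram, because $\|x\|=\frac2{\pi^2}\sum_{n\ge1\text{ odd}}n^{-2}(1-\cos2\pi nx)$. On $\mathbb R$ define
$$\gamma(t)=\sum_{k\ge1}a_k\|2^{-k}t\|,\qquad a_k=A\log(k+1).$$
This function is Lipschitz, so $W$ has a continuous version. We prove two claims:

(i) $\int e^{-s\gamma}<\infty$ whenever $sA>1$;

(ii) $\gamma$ is conservative when $A<4$.

Given $q>1$, the choice $4/q<A<4$ then gives unbounded cells with $p\in L^q$. In dimension $d$, use $\gamma(t_1)+t_2^2+\dots+t_d^2$.

*Proof of (i).* It suffices to sum over $t\in\mathbb Z$. Put $x_k=\|2^{-k}t\|$. Then $x_0=0$, and $x_k$ equals $x_{k-1}/2$ or $(1-x_{k-1})/2$. Call $k$ a *jump* if $x_k\ne x_{k-1}/2$. The set of jumps is finite and determines $|t|$. We always have $x_k\ge x_{k-1}/2$, and $x_k\ge1/4$ at a jump.

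Choose $\varepsilon\in(0,1)$ with $sA(1-\varepsilon)^2>1$, and an integer $R$ with $(1-2^{-R})^2\ge1-\varepsilon$. Group the jumps into *clusters*, meaning maximal runs with consecutive gaps at most $R$. Assign to each cluster the indices from its first jump up to $R$ past its last jump. These index ranges are disjoint.

Consider a cluster with $n$ jumps, the first at $k$. Then $x_k\ge(1-2^{-R})/2$, so $x_k+\dots+x_{k+R}\ge1-\varepsilon$. The cluster's indices therefore contribute at least $(1-\varepsilon)a_k$ to $\gamma(t)$. They also contribute at least $\frac14(a_1+\dots+a_n)\ge\frac A4\log n!$. Taking a convex combination, they contribute at least
$$(1-\varepsilon)^2a_k+\tfrac{\varepsilon A}4\log n! .$$
There are at most $R^n$ such clusters, so
$$\sum_{t\in\mathbb Z}e^{-s\gamma(t)}\le2\exp\Big(\sum_{k\ge1}(k+1)^{-sA(1-\varepsilon)^2}\sum_{n\ge1}R^n(n!)^{-s\varepsilon A/4}\Big)<\infty .$$

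*Proof of (ii).* We have $\gamma(2^k)=\sum_{j\ge1}a_{k+j}2^{-j}\sim A\log k$. For $k<l$, a termwise computation gives
$$\operatorname{Cov}(W(2^k),W(2^l))=\gamma(2^k)+\gamma(2^l)-\gamma(2^l-2^k)=2^{1+k-l}\gamma(2^l).$$
Let $k$ range over the multiples of $\lceil\log n\rceil$ in $[n,2n]$. This gives $n^{1-o(1)}$ variables $W(2^k)$, with variances $(2A+o(1))\log n$ and correlations $o(1)$. By the Sudakov–Fernique inequality and Gaussian concentration, their maximum is at least $(2\sqrt A-o(1))\log n$ with probability tending to 1. Since $2\sqrt A>A$, the function $Y$ is a.s. unbounded. ∎

For $A>4$ this variogram has $p\in L^1$ and is dissipative. However, $\log r(v)$ grows at least exponentially, so (T) fails. Thus the hypothesis of Theorem 2(b) cannot be dropped.

## 6. Strong mixing with unbounded cells

**Proof of Theorem 3.** Put $a=\kappa\log2$, $K_0(t)=e^{-|t|}K(t)$, and $K_j(t)=aK(2^{-j}t)$ for $j\ge1$. The isotropic semivariogram
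$$\gamma=\sum_{j\ge0}(K_j(0)-K_j)$$
is $O(|t|)$ near zero and equals $\kappa\log|t|+O(1)$ at infinity. The assertions about cells follow from Theorem 1, Lemma 6 and the Fact. It remains to prove strong $\beta$-mixing, which passes to the restriction to $\mathbb Z^d$.

Let $P_j$ be the law of the centred stationary Gaussian field with covariance $K_j$. Let $\hat P_j$ be its translate by the function $K_j$, so that
$$\frac{d\hat P_j}{dP_j}(u)=e^{u(0)-K_j(0)/2}.$$
Let $\Pi$ be a Poisson process of points $(\zeta,u_0,u_1,\dots)$ with intensity $\zeta^{-2}d\zeta\otimes\bigotimes_j\hat P_j$. The storms $\zeta\exp\sum_j(u_j-u_j(0))$ generate $\eta$.

Change variables to $\zeta^{(n)}=\zeta\exp\big(-\sum_{j\le n}(u_j(0)-K_j(0)/2)\big)$. This keeps the form of the intensity, but replaces $\hat P_j$ by $P_j$ for $j\le n$. A storm becomes
$$\zeta^{(n)}\exp\Big(\sum_{j>n}(u_j-u_j(0))\Big)\cdot\exp\Big(\sum_{j\le n}\big(u_j-K_j(0)/2\big)\Big). \tag{14}$$
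Let $\Pi_n$ be the Poisson process of the points $(\zeta^{(n)},(u_j)_{j>n})$, and let $\mathcal F_n=\sigma(\Pi_n)$. These $\sigma$-fields decrease in $n$. Given $\mathcal F_n$, the marks $(u_0,\dots,u_n)$ of the points are i.i.d. with law $P_0\otimes\dots\otimes P_n$.

Fix a compact set $S$. Let $\mu$ be the law of $\eta|_S$, and let $\mu_n$ be its conditional law given $\mathcal F_n$.

*Step 1: conditional independence.* The marks have dependence range at most $2^n$. For $R\ge2^n$, the restrictions of $\eta$ to $S$ and to $\{\operatorname{dist}(\cdot,S)\ge R\}$ are therefore independent given $\mathcal F_n$. Let $\mu_n'$ be the conditional law of the second restriction. The joint law is $\mathbb E[\mu_n\otimes\mu_n']$, and the product of the marginal laws is $\mathbb E[\mu\otimes\mu_n']$. Hence
$$\beta_R(S)\le\mathbb E\|\mu_n-\mu\|_{\rm TV}\qquad(R\ge2^n). \tag{15}$$

*Step 2: $\bigcap_n\mathcal F_n$ is trivial.* Let $f$ be a measurable $[0,1]$-valued function of a point of $\Pi$ that vanishes unless $|\log\zeta|\le b$. Put $\Psi=\prod_{x\in\Pi}(1-f(x))$. Then
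$$\mathbb E[\Psi\mid\mathcal F_n]=\prod_{y\in\Pi_n}(1-f_n(y)),$$
where $f_n$ is the average of $f$ over the marks. Integrating against the intensities, $\int f_n=\int f<\infty$. Given a point of $\Pi_n$, the variable $\log\zeta$ is Gaussian with variance $1+na$. So $\sup f_n\to0$, and
$$\mathbb E\big[\mathbb E[\Psi\mid\mathcal F_n]^2\big]=\exp\Big(-2\int f+\int f_n^2\Big)\longrightarrow(\mathbb E\Psi)^2 .$$
Thus $\mathbb E[\Psi\mid\mathcal F_n]\to\mathbb E\Psi$ in $L^2$. The variables $\Psi$ form a multiplicative class generating $\sigma(\Pi)$, so their span is dense in $L^2$. This proves triviality.

*Step 3: a dominating measure.* The spectral density of $K_0$ is the convolution of the multivariate Cauchy density with a probability density. It is therefore at least $c(1+|x|)^{-d-1}$, and the Cameron–Martin space of $P_0$ contains $C_c^\infty(\mathbb R^d)$.

The function $\sum_{j\ge1}(u_j-u_j(0))$ is a.s. smooth. Indeed, on any fixed ball, each Sobolev norm of its $j$-th term has expectation $O(2^{-j})$. By (14) with $n=0$, the restriction of each storm to $S$ has a conditional law, given $\mathcal F_0$, that is equivalent to the law $\nu_1$ of $e^{u_0}|_S$ under $P_0$.

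Let $\nu_k$ be the law of the maximum of $k$ independent samples from $\nu_1$, and put $\nu=\sum_{k\ge1}2^{-k}\nu_k$. Almost surely $\inf_S\eta>0$, and only finitely many storms exceed any given positive level somewhere on $S$. So $\eta|_S$ is the maximum of finitely many storms. A union bound over finite sets of storms gives $\mu_0\ll\nu$ a.s.

*Step 4: conclusion.* Let $\phi(x)$ be a jointly measurable version of the random density $d\mu_0/d\nu$. Then $\mu_n$ has density $\mathbb E[\phi(x)\mid\mathcal F_n]$, so
$$\mathbb E\|\mu_n-\mu\|_{\rm TV}=\frac12\int\mathbb E\,\big|\mathbb E[\phi(x)\mid\mathcal F_n]-\mathbb E\phi(x)\big|\,\nu(dx).$$
By reverse martingale convergence and Step 2, the integrand tends to 0 for $\nu$-a.e. $x$. It is bounded by the integrable function $2\mathbb E\phi(x)$. Dominated convergence and (15) give $\beta_R(S)\to0$. ∎
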